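# Charged current correlators near extremality to all orders in the hydrodynamic expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the charged flavour currents of cold holographic matter with quark and isospin chemical potentials, in the regime $\omega,k,T,\mu_3\ll\mu$. Their correlators are known at leading order and, in the longitudinal channel, at next-to-leading order. We determine both channels to all orders. Each polarization function is a fractional linear function of one explicit AdS$_2$ correlator. The coefficients are power series in $\omega,k^2,\mu_3,T$ that converge for every value of $\omega/T$. We give the spectral functions explicitly through second order. We then count all low-lying quasinormal modes and show that the zero-temperature dispersion relations are convergent series. Finally, we derive a uniform error bound, which gives necessary and sufficient conditions for the hydrodynamic and extended hydrodynamic approximations to hold.

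## 1. Introduction

Holographic matter at large density shows two kinds of low-energy behaviour. The AdS$_2$ throat of the near-extremal black brane produces a tower of poles, which becomes a branch cut at zero temperature [3]. At the same time, the correlators of conserved currents keep a hydrodynamic form at frequencies well above the temperature [4]. Both features matter for weak processes in dense matter, such as neutrino transport [5].

The isospin-asymmetric case was studied by Apostolidis, Järvinen, Kiritsis, Nitti, Olzi and Préau [1]. By leading-order matching, they showed that the charged current correlators agree with non-Abelian hydrodynamics for $\omega,k,T,\mu_3\ll\mu$, where $\mu^2=\mu_q^2+\mu_3^2$. Using the product formula [6,7], they also proposed an extended hydrodynamic approximation that contains the infrared power law, and tested it numerically. Their assumption that the longitudinal two-sided correlator has finitely many zeros was addressed in [8].

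The most precise result so far is the next-to-leading-order (NLO) longitudinal correlator of [2], which builds on the Abelian calculation of [9]. It describes the interaction of the diffusive pole with the tower, and shows that a second hydro-like pole leaves the cut when $r_H^3k^4\simeq24|\mu_3|/\pi$. The transverse channel was left open there.

These calculations use matched asymptotic expansions. They do not establish convergence, and their errors are not uniform, because each order brings further powers of $\log\omega$ or $\log T$. Another approach uses exact connection formulae, in which the infrared exponent is renormalized [10,11]. It was applied to scalars on the same background in [12]. For the currents there are two obstacles. The hydrodynamic limit sits at the resonant dimension $\Delta=1$, where the AdS$_2$ correlator degenerates. In addition, the longitudinal equation has apparent singularities whose positions depend on ratios of small parameters.

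We remove both obstacles by using first-order systems that are polynomial in $\omega$, $k^2$ and $\mu_3$, and by mapping them exactly to a hypergeometric system. This map is a parametric Birkhoff normal form, of the kind studied in [13,14]. We construct it directly, in a way that also computes the coefficients.

### 1.1 Outline and results

We set the horizon radius $r_H$ to one; near extremality $r_H^{-1}$ is of order $\mu$. We treat the positively charged current, since the other one follows from $\mu_3\to-\mu_3$. Define

$$m=\mu_3,\qquad \kappa=\frac{k^2}{2},\qquad s=\omega+m,\qquad \tau=2\pi T=\frac{9\xi(1+\xi)}{(1+2\xi)^2},\tag{1.1}$$

so that $\xi\simeq\tau/9$, and

$$\epsilon=|\omega|+|m|+|\kappa|+|\xi|,\qquad \lambda=|\omega|+\tau,\qquad \eta=\epsilon+\lambda\log\frac1\lambda .\tag{1.2}$$

All statements refer to a fixed neighbourhood $\epsilon<\epsilon_0$, and "holomorphic" means holomorphic there in $(\omega,m,\kappa,\xi)$. No constant depends on $\omega/T$ or on any other ratio. The infrared dimension of [1] is $\Delta=1+\delta_0$, where $\delta_0$ is the small root of

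$$\delta_0(1+\delta_0)=\frac{k^2}{12}-\frac{m^2}{36}.\tag{1.3}$$

**Exact correlators.** Introduce

$$q=\frac{\omega}{2\tau}-\frac{\sqrt{(1-\xi)(1+2\xi)}}{18\xi}\big[(1-\xi)\omega-3\xi m\big]=\frac m6+\frac{7\omega}{36}+O(\epsilon^2),\tag{1.4}$$

which is holomorphic, and

$$\chi(z)=\frac{\xi^{-z}\,\Gamma(1+2z)}{\Gamma(1+z-X)\,\Gamma(1+z-iq)},\qquad X=\frac{i\omega}{\tau}-iq .\tag{1.5}$$

After setting up the problem in section 2, we show in section 3 that each channel has five holomorphic functions $a_0,a_1,b_0,b_1,\delta^2$ such that, exactly,

$$\Pi^\perp=\Sigma\,\frac{b_0^\perp-b_1^\perp\mathcal H_\perp}{a_0^\perp-a_1^\perp\mathcal H_\perp},\qquad 
\Pi^\parallel=\Sigma\,\frac{s^2-k^2}{s}\,\frac{b_0^\parallel-b_1^\parallel\mathcal H_\parallel}{a_0^\parallel-a_1^\parallel\mathcal H_\parallel},\tag{1.6}$$

$$\mathcal H=\frac1\delta\,\frac{\chi(-\delta)-\chi(\delta)}{\chi(-\delta)+\chi(\delta)} .\tag{1.7}$$

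Here $\Sigma$ is the conductivity of [1]. Up to elementary factors, $\chi(-\delta)/\chi(\delta)$ is the thermal AdS$_2$ correlator of [3] with charge $q$ and dimension $1+\delta$. The function $\mathcal H$ is even in $\delta$ and regular at the resonance $\delta=0$. It contains all the non-analytic dependence on $\omega$ and $T$.

**Explicit coefficients.** Section 4 gives $a_0$, $a_1$ and $\delta^2$, which fix the spectral functions and the poles. The longitudinal channel is obtained at next-to-next-to-leading order (NNLO), one order beyond [2]. The transverse channel is obtained through second order in $\omega,k,\mu_3,T$.

**Quasinormal modes.** Section 5 shows that the low-lying spectrum consists of one mode per AdS$_2$ level, together with exactly one more longitudinal mode. All of them are stable. At $T=0$ and $k\neq0$ there are no transverse poles. There are two longitudinal poles for $|m|<m_c$ and one for $|m|>m_c$, where

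$$m_c=\frac{\pi k^4}{24}\left[1-\frac{k^2}{36}\Big(\log\frac{k^2}{18}+\gamma_E+2\Big)+O(k^4\log^3k)\right].\tag{1.8}$$

The leading term is that of [2]. The dispersion relations are convergent series, given through NNLO in (5.4).

**Range of validity.** Section 6 proves that in both channels, for all real $\omega,k,\mu_3$ and all $T\ge0$ in the neighbourhood,

$$\mathrm{Im}\,\Pi=\big(|\omega|+2\pi T\big)^{2\Delta-2}\;\mathrm{Im}\,\Pi_{\rm hydro}\;\big[1+O(\eta)\big].\tag{1.9}$$

The bound holds on the diffusive peak and at exponentially small $\omega$ or $T$.

Appendix A constructs the normal form, and appendix B computes the coefficients.

### 1.2 Outlook

We prove that $\epsilon_0$ is positive but do not evaluate it. Finding the actual domain of convergence would show whether neutron-star conditions lie inside it. Our analysis is entirely analytic and stays within classical gravity.

The neutral currents and the effect of Chern–Simons terms are not treated. The construction of appendix A works for matrices of any size, so it may be useful for these problems.

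## 2. The holographic theory

In this section, we recall the fluctuation problem of [1] and put it in first-order form.

### 2.1 Background and fluctuation equations

The background is the AdS$_5$ Reissner–Nordström brane. With $x=r^2$ and $y=1-x$, the blackening function and the shifted frequency are

$$f=\tau y+(3-2\tau)y^2-(2-\tau)y^3,\qquad \Omega=\omega+my .\tag{2.1}$$

The transverse field $A$ and the gauge-invariant longitudinal field $\varphi$ obey [1]

$$4xf\,(fA')'+(\Omega^2-k^2f)A=0,\qquad 4xf\left(\frac{f\Omega^2}{\Omega^2-k^2f}\,\varphi'\right)'+\Omega^2\varphi=0,\tag{2.2}$$

where a prime denotes $\partial_y$. The polarization functions are the boundary values of $2\Sigma A'/A$ and $2\Sigma\varphi'/\varphi$ for ingoing solutions. A real contact term proportional to $(s^2-k^2)\log x$ is subtracted.

### 2.2 First-order form

We write both equations as

$$Y'=\frac{K}{2f}\,Y .\tag{2.3}$$

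In the transverse channel $Y=(A,P)$ with $P=2fA'$. In the longitudinal channel we use three components, $Y=(e,J,\rho)$. The matrices are

$$K_\perp=\begin{pmatrix}0&1\\-\dfrac{\Omega^2-2\kappa f}{x}&0\end{pmatrix},\qquad 
K_\parallel=\begin{pmatrix}-\kappa y/x&\omega&-\kappa y^2/x\\-\Omega/x&0&-\Omega y/x\\ \kappa/x&m&\kappa y/x\end{pmatrix}.\tag{2.4}$$

The constant row vector $c=(-m,\kappa,\omega)$ satisfies $cK_\parallel=0$. We restrict to the invariant plane $\mathcal P=\{cY=0\}$. In the transverse channel we put $\mathcal P=\mathbb C^2$.

To check the equivalence with (2.2), set $E=e+y\rho$. On $\mathcal P$, the system becomes

$$E'=\rho+\frac{\Omega J}{2f},\qquad J'=-\frac{\Omega E}{2xf},\qquad \rho'=\frac{\kappa E+mxJ}{2xf},\qquad \Omega\rho=mE-\kappa J .\tag{2.5}$$

Then $\varphi=E/\Omega$ obeys $\varphi'=(\Omega^2-k^2f)J/(2f\Omega^2)$, and the equation for $J$ gives (2.2). The advantage of $K_\parallel$ is that it has no apparent singularities and is linear in $(\omega,m,\kappa)$.

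Both matrices are traceless. At a zero of $f$, both satisfy $K^2=-\Omega^2/x$ on $\mathcal P$. The ingoing eigenvectors, $K(0)v=-i\omega v$, are

$$v_\perp=(1,-i\omega),\qquad v_\parallel=(\omega,-i\omega,h),\qquad h\equiv m+i\kappa .\tag{2.6}$$

At the boundary, the residue $A_b=\frac12(xK)|_{x=0}$ obeys $A_b^2=0$. Hence $Y_b=\lim_{x\to0}x^{A_b}Y$ exists, and taking this limit performs the logarithmic subtraction. The source is

$$\mathcal J=nY_b,\qquad n_\perp=(1,0),\qquad n_\parallel=(1,0,1),\qquad nA_b=0 .\tag{2.7}$$

The response $\mathcal B=\tilde nY_b$ is the second component of $Y_b$. In these terms,

$$\Pi^\perp=\Sigma\,\frac{\mathcal B_\perp}{\mathcal J_\perp},\qquad \Pi^\parallel=\Sigma\,\frac{s^2-k^2}{s}\,\frac{\mathcal B_\parallel}{\mathcal J_\parallel}.\tag{2.8}$$

The factor $1/s$ is kinematic and is already present in hydrodynamics [1]. The quasinormal frequencies are the zeros of $\mathcal J$.

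### 2.3 Spectral functions

Define a new radial coordinate $u$ by

$$y=\frac{3(1+\xi)u}{g},\qquad g=1+2\xi+(2+\xi)u .\tag{2.9}$$

Then

$$x=\frac{(1+2\xi)(1-u)}{g},\qquad f=\frac{27(1+\xi)^2\,u(u+\xi)}{g^3}.\tag{2.10}$$

The outer horizon is at $u=0$, the inner horizon at $u=-\xi$ and the boundary at $u=1$. We normalize the ingoing solution by

$$Y=\frac{(u/\xi)^{-i\theta_0}}{\Gamma(1-2i\theta_0)}\,\big[v+O(u)\big],\qquad\theta_0=\frac{\omega}{2\tau}.\tag{2.11}$$

For real parameters, $\mathrm{Im}(\bar AP)$ is constant. In the longitudinal channel, (2.5) shows that $W=\mathrm{Im}(\bar EJ)$ satisfies $W'=\mathrm{Im}(\bar\rho J)$ and $W''=0$. The horizon data give $\mathrm{Im}(\bar AP)=-\omega$ and $W=-\omega\Omega$, both multiplied by $|\Gamma(1-i\omega/\tau)|^{-2}$. Therefore

$$\mathrm{Im}\,\Pi^\perp=-\frac{\Sigma\,\omega}{|\Gamma(1-i\omega/\tau)\,\mathcal J_\perp|^2},\qquad 
\mathrm{Im}\,\Pi^\parallel=-\frac{\Sigma\,\omega\,(s^2-k^2)}{|\Gamma(1-i\omega/\tau)\,\mathcal J_\parallel|^2}.\tag{2.12}$$

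Formulae of this type are standard [6,8]. They show that only the source is needed for the spectral functions.

## 3. Charged current correlators near extremality to all orders

We now derive (1.6), and then the estimate on which sections 5 and 6 rest.

### 3.1 Exact reduction to the throat

In the coordinate $u$, equation (2.3) reads

$$p\,\partial_uY=BY,\qquad p=u(u+\xi),\qquad B=\frac{(1+2\xi)\,g}{18(1+\xi)}\,K .\tag{3.1}$$

On $\mathcal P$, its exponents are $\pm i\theta_0$ at $u=0$ and $\pm i\theta_1$ at $u=-\xi$. Using $K^2=-\Omega^2/x$, one finds $\theta_1=\theta_0-q$, with $q$ as in (1.4).

Appendix A establishes the following two facts.

- There is an invertible matrix $U(u)$, holomorphic in the parameters and in $|u|<1/4$, with $U(0)=1$, such that $Y=UZ$ turns (3.1) into
$$p\,\partial_uZ=(N_0+N_1u)\,Z .\tag{3.2}$$
The matrices $N_0,N_1$ are holomorphic and traceless, and map into $\mathcal P$. The matrix $U$ preserves $\mathcal P$.

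- For $|u|>|\xi|$, equation (3.2) has a fundamental solution $\Phi(u)u^{N_1}$. Here $\Phi=1+O(1/u)$ is holomorphic in the parameters and preserves $\mathcal P$.

We define $\delta^2=\frac12\mathrm{tr}\,N_1^2$, so that $N_1^2=\delta^2$ on $\mathcal P$. Appendix A also gives $|\delta|\le1/6$.

The product $U\Phi u^{N_1}$ solves (3.1) near $u=1/5$. We continue it along the real axis and set

$$M=\lim_{u\to1}x^{A_b}\,U\Phi\,u^{N_1}.\tag{3.3}$$

This invertible matrix is holomorphic in the parameters. Indeed, the path meets no singularity before $u=1$. There the residue is nilpotent, so the Frobenius expansion is non-resonant.

### 3.2 The ingoing solution

First take $\delta\ne0$ and $2i\theta_0$ non-integer. Use an eigenbasis of $N_1$ on $\mathcal P$, with components $Z_\pm$ for the eigenvalues $\pm\delta$. In this basis the off-diagonal entries of $N=N_0+N_1u$ are constant. Eliminating $Z_-$ gives

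$$p\,\partial_u(p\,\partial_uZ_+)=\big[\delta\,p-\det\nolimits_{\mathcal P}N(u)\big]Z_+ .\tag{3.4}$$

The determinant is quadratic in $u$. It is fixed by its leading coefficient $-\delta^2$ and by the exponents at the two horizons, which $U$ does not change. So (3.4) is a Riemann equation, with exponents $\pm i\theta_0$ and $\pm i\theta_1$, and with behaviours $u^{\delta}$ and $u^{-1-\delta}$ at infinity. The solution normalized as in (2.11) is

$$Z_+=\frac{v_+}{\Gamma(1-2i\theta_0)}\Big(\frac u\xi\Big)^{-i\theta_0}\Big(1+\frac u\xi\Big)^{i\theta_1}\,{}_2F_1\Big(-\delta-iq,\;1+\delta-iq;\;1-2i\theta_0;\;-\frac u\xi\Big).\tag{3.5}$$

Gauss's connection formula gives $Z_+\simeq\chi(\delta)v_+u^\delta$ at large $u$. In the same way, $Z_-\simeq\chi(-\delta)v_-u^{-\delta}$. Comparison with the fundamental solution yields $Z=\Phi u^{N_1}\chi(N_1)v$, and so

$$Y_b=M\big(\chi_e\,v+\chi_o\,N_1v\big),\qquad \chi_e=\frac{\chi(\delta)+\chi(-\delta)}2,\qquad \chi_o=\frac{\chi(\delta)-\chi(-\delta)}{2\delta}.\tag{3.6}$$

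The right-hand side is holomorphic in $\delta^2$ and $X$, so the formula extends to the excluded values by continuity. We define the holomorphic functions

$$a_0=nMv,\qquad a_1=nMN_1v,\qquad b_0=\tilde nMv,\qquad b_1=\tilde nMN_1v .\tag{3.7}$$

Then

$$\mathcal J=a_0\chi_e+a_1\chi_o,\qquad \mathcal B=b_0\chi_e+b_1\chi_o .\tag{3.8}$$

Since $\mathcal H=-\chi_o/\chi_e$, substituting into (2.8) proves (1.6).

### 3.3 Two special limits

**Zero momentum.** At $\kappa=0$, the constant map $S:(A,P)\mapsto(\omega A,P,mA)$ obeys $K_\parallel S=SK_\perp$, $Sv_\perp=v_\parallel$ and $n_\parallel S=s\,n_\perp$. The recursions of appendix A preserve this intertwining relation. Hence

$$a_i^\parallel=s\,a_i^\perp,\qquad\delta^2_\parallel=\delta^2_\perp\qquad(\kappa=0).\tag{3.9}$$

**Zero frequency and temperature.** At $\xi=0$, expanding $p\,\partial_uU=BU-UN$ at $u=0$ gives

$$N_0=B(0),\qquad N_1=\partial_uB(0)+[B(0),\partial_uU(0)].$$

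Now set $\omega=0$ as well, and take $m,\kappa$ generic. From (2.4), $B(0)v=0$, the range of $B(0)$ is spanned by $v$, and $\partial_uB(0)v$ is proportional to $v$. Therefore $N_1v=\delta'v$ for some small $\delta'$, and $Uu^{\delta'}v$ solves (3.1).

The corresponding $A$ or $\varphi$ is $y^{\delta'}$ times a holomorphic function. At $\omega=\tau=0$, both equations (2.2) have the indicial roots $\delta_0$ and $-1-\delta_0$. This forces $\delta'=\delta_0$. By continuity in $m$ and $\kappa$,

$$a_1=\delta_0a_0,\qquad\delta^2=\delta_0^2\qquad(\omega=\xi=0).\tag{3.10}$$

These two limits give bounds on the coefficients. Put

$$d_\perp=\hat d_\perp=1,\qquad d_\parallel=s+i\kappa,\qquad\hat d_\parallel=|s|+|\kappa| .$$

Since $K_\parallel$ is linear in $(\omega,m,\kappa)$, we have $a_0^\parallel=d_\parallel+O(\epsilon^2)$ and $\delta_\parallel^2=O(\epsilon^2)$. Equations (3.9) and (3.10) then give $a_0^\perp=1+O(\epsilon)$ and $\delta^2_\perp=O(\epsilon^2)$.

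Next, expand in the independent variables $(\omega,\xi,s,\kappa)$. By (3.9), every monomial of $a_i^\parallel$ contains $s$ or $\kappa$. By (3.10), every monomial of $a_1-\delta_0a_0$ and of $\delta^2-\delta_0^2$ contains $\omega$ or $\xi$. In both channels, therefore,

$$a_0-d=O(\epsilon\,\hat d),\qquad a_1-\delta_0a_0=O(\lambda\,\hat d),\qquad\delta^2-\delta_0^2=O(\lambda\epsilon).\tag{3.11}$$

### 3.4 A uniform estimate

Let $\omega$ be complex, with $|X-j|\geq1/4$ for every integer $j\ge1$. The formulae of Stirling and of reflection give $\psi(\zeta)=\log(1+|\zeta|)+O(1)$ whenever $\zeta$ stays a fixed distance from the poles of $\psi$. Also, $\xi(1+|X|)$ is comparable to $\lambda$. It follows that

$$\partial_z\log\chi(z)=\log(1/\lambda)+O(1),\qquad|z|\le1/8 .\tag{3.12}$$

By Cauchy's estimate, $\partial_z^2\log\chi=O(1)$ for $|z|\le1/16$. The points $\pm\delta$ and $\delta_0$ are $O(\epsilon)$. On their convex hull we thus have

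$$\left|\frac{\partial_z^j\chi(z)}{\chi(\delta_0)}\right|\le C\lambda^{-C\epsilon}\log^j\frac1\lambda,\qquad j=1,2 .\tag{3.13}$$

In terms of divided differences, (3.8) is the identity

$$\mathcal J=a_0\,\chi(\delta_0)+(a_1-\delta_0a_0)\,\chi[\delta,-\delta]+a_0(\delta^2-\delta_0^2)\,\chi[\delta,-\delta,\delta_0].\tag{3.14}$$

A divided difference is bounded by the corresponding derivative on the convex hull. By (3.11) and (3.13), the last two terms are at most

$$C\,\hat d\,|\chi(\delta_0)|\,\lambda^{1-C\epsilon}\Big(\log\frac1\lambda+\epsilon\log^2\frac1\lambda\Big).$$

If $\lambda\ge\epsilon^2$, then $\lambda^{-C\epsilon}$ and $\epsilon\log(1/\lambda)$ are bounded. If $\lambda<\epsilon^2$, then $\lambda^{1-C\epsilon}\log^2(1/\lambda)=O(\epsilon)$. In both cases,

$$\mathcal J=\chi(\delta_0)\,\big[d+O(\eta\,\hat d)\big].\tag{3.15}$$

## 4. The correlators at second order

In this section, we list the coefficients computed in appendix B and compare them with earlier work. Write $d=d_\parallel$ and

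$$w=\frac{i\omega}{18},\qquad \alpha=\frac{\kappa h}{6}(1+2\xi)-2wd\Big(1+\frac32\xi\Big),\qquad\beta=\frac{\omega q}{9}-\frac{\kappa^2+s^2}{36}.\tag{4.1}$$

### The longitudinal correlator

Through NNLO,

$$a_0^\parallel=d\left[1+w\Big(1+\frac52\xi\Big)+\frac{w^2}2+\beta+\frac{\pi^2}{216}(\kappa^2-2s^2)\right]+(\xi-2w)\,\alpha+O(\epsilon^4),\tag{4.2}$$

$$a_1^\parallel=(1-w)\,\alpha+\beta\,d+O(\epsilon^4),\tag{4.3}$$

$$\delta_\parallel^2=\frac{\kappa^2}{36}-\frac{m\omega}{27}-\frac{5\omega^2}{162}+O(\epsilon^3).\tag{4.4}$$

For $\omega\sim k^2$, the frequency dependence of $\delta$ is as large as $\delta_0$ itself. It first affects the correlator at NNLO, because only $\delta^2$ appears.

There are two checks. At $\omega=\xi=0$, these formulae give $a_1/a_0=\kappa/6-(\kappa^2+m^2)/36+\dots$, in agreement with (1.3) and (3.10). At NLO, the pole condition $a_0=a_1\mathcal H$ becomes

$$d=\alpha\Big[\log\frac\tau9+\gamma_E+\psi(1-X)\Big].\tag{4.5}$$

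Its solutions near $d=0$ and near $X=j$ reproduce equations (1.4) and (1.5) of [2].

### The transverse correlator

Up to terms of order $\epsilon^3$ and $\kappa\epsilon$,

$$a_0^\perp=1+w\Big(1+\frac\xi2\Big)+\frac92w^2+\frac{\omega q}9-\frac{3+\pi^2}{108}\,s^2+c_0\kappa,\tag{4.6}$$

$$a_1^\perp=\frac\kappa6-2w\Big(1+\frac32\xi-w\Big)+\frac{\omega q}9-\frac{s^2}{36},\tag{4.7}$$

and $\delta_\perp^2$ is given by (4.4). The constant is

$$c_0=\frac1{18}\Big[3-3\log3+\frac{\pi^2}3-2\,\mathrm{Li}_2(-2)\Big].\tag{4.8}$$

When $\epsilon\log(1/\lambda)\ll1$, we may expand (2.12) to first order:

$$\frac{\mathrm{Im}\,\Pi^\perp}{-\Sigma\omega}=1+\frac{\pi(\omega+2m)}{12}\Big(\coth\frac{\omega}{2T}-\frac{2T}\omega\Big)+\frac{k^2}6\Big[\log\frac\tau9+\gamma_E+\mathrm{Re}\,\psi\Big(1-\frac{i\omega}\tau\Big)-6c_0\Big]+O(\epsilon^2\log^2\lambda).\tag{4.9}$$

This is the NLO transverse spectral function. For $|\omega|\gtrsim T$ its correction is linear in $\omega$ and $\mu_3$, and so is larger than the quadratic error quoted in [1].

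## 5. Quasinormal modes in the charged sector

We now apply (3.15) at complex frequency. Throughout this section $m$ is real, $\kappa>0$, and $|m|+\kappa+\xi<\epsilon_0/4$.

### 5.1 Non-zero temperature

Since $X$ is an affine function of $\omega$, the sets

$$\mathcal D_j=\{|X-j|\le1/4\}\quad(j\ge1),\qquad\mathcal D_0=\{|\omega+m+i\kappa|\le\kappa/2\}\tag{5.1}$$

are discs in the lower half of the $\omega$ plane. We include $\mathcal D_0$ only in the longitudinal channel.

*Every quasinormal frequency with $\epsilon<\epsilon_0$ lies in one of these discs. Each connected component of their union that lies in this region contains as many frequencies, counted with multiplicity, as it contains discs.*

To prove this, note that $\hat d\le5|d|$ outside the interior of $\mathcal D_0$. For small $\epsilon_0$, equation (3.15) then gives

$$|\mathcal J-d\,\chi(\delta_0)|<|d\,\chi(\delta_0)|$$

outside the interiors of all the discs. The zeros of $d\,\chi(\delta_0)$ are $X=j+\delta_0$ and, in the longitudinal channel, $\omega=-h$. There is one for each disc, so Rouché's theorem gives the statement.

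The count remains valid through all the pole collisions described in [1,2]. It also shows that no low-lying mode is unstable.

### 5.2 Zero temperature

As $T\to0$ with $|\arg(-i\omega)|<\pi$, Stirling's formula gives, locally uniformly,

$$\frac{\chi(z)}{\chi(0)}\to\chi_0(z)=\Big(\frac{-i\omega}9\Big)^{-z}\,\frac{\Gamma(1+2z)\,\Gamma(1-iq)}{\Gamma(1+z-iq)}.\tag{5.2}$$

The extremal correlator is thus (1.6) with $\xi=0$ and $\chi\to\chi_0$. We continue it through the cut to the region $|\arg(-i\omega)|<2\pi$. There $\chi_0$ has no zeros and obeys (3.12), so (3.15) still holds.

The transverse source therefore has no zeros. The disc $\mathcal D_0$ has two lifts to this region, and by Rouché's theorem each contains exactly one longitudinal zero. We call these zeros $\omega_1$ and $\omega_2$.

Both are true poles. At these points $s\neq0$ and $s^2\ne k^2$. If the response also vanished, the constraint $cY_b=0$ would give $Y_b=0$, which is impossible because $M\chi_0(N_1)$ is invertible.

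**Convergence.** On the two lifts, define

$$L_{1,2}=\log\frac{|h|}9+\gamma_E+i\Big(\pm\pi-\arctan\frac m\kappa\Big),\tag{5.3}$$

and put $\omega=-he^{\phi}$. Then $v_\parallel=h\,(-e^\phi,ie^\phi,1)$, so the functions $a_i/h$ are holomorphic in $(\phi,m,\kappa)$. At $m=\kappa=0$ we have $a_0/h=1-e^\phi$ and $a_1/h=0$, while $\delta^2$ vanishes to second order.

Moreover, $\chi_0(z)$ equals $e^{-zL}$ times a holomorphic function. Hence $L$ enters $\mathcal J/h$ only through $\delta^2L^2$, $\delta^2L$ and $La_1/h$. So $\mathcal J/h$ is holomorphic in $(\phi,m,\kappa,mL,\kappa L)$, and it equals $1-e^\phi$ when the last four variables vanish.

By the implicit function theorem, *$\phi$ is a convergent power series in $m$, $\kappa$, $mL$ and $\kappa L$.* By (3.9), every term contains $\kappa$ or $\kappa L$. The solution therefore lies in $\mathcal D_0$, and it is $\omega_1$ or $\omega_2$ according to the choice of $L$.

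**The NNLO dispersion relation.** From (5.2),

$$\mathcal H=L+\phi-\frac{i\pi^2}6q+O(\epsilon^2L^3).$$

At lowest order, $d=\kappa hL/6$ and $\phi=-\kappa L/6$. Inserting (4.2) and (4.3) into $a_0=a_1\mathcal H$ and iterating once gives

$$d=\frac{\kappa h}6\Big[\mathcal H+2w\,(1-L-L^2)\Big]$$

to the next order. We may set $w=-ih/18$ and $q=-(m+7i\kappa)/36$ on the right. The result is

$$\omega_{1,2}=-h+\frac{\kappa h}6\left[L-\frac\kappa6L+\frac{ih}9\big(L^2+L-1\big)+\frac{i\pi^2}{216}(m+7i\kappa)\right]+O\big(\kappa|h|^3|L|^3\big),\tag{5.4}$$

with $L=L_{1,2}$. The first term in the bracket is the NLO result [2].

**The number of physical poles.** The pole $\omega_1$ is on the physical sheet exactly when $\mathrm{Re}\,\omega_1<0$, and $\omega_2$ exactly when $\mathrm{Re}\,\omega_2>0$. Differentiating the convergent series gives $\partial_m\omega_{1,2}=-1+O(|hL|)$, so both real parts decrease strictly with $m$. At $m=0$ they are $\mp\pi\kappa^2/6$ to leading order.

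For $m\ge0$, the pole $\omega_1$ is therefore always physical, while $\omega_2$ is physical only below a unique threshold $m_c$. Negative $m$ follows from the symmetry $(\omega,m)\to(-\bar\omega,-m)$.

To locate the threshold, take $m=O(\kappa^2)$ and put $L_\kappa=\log(\kappa/9)+\gamma_E$. Equation (5.4) gives

$$\mathrm{Re}\,\omega_2=-m\Big[1-\frac\kappa6(L_\kappa+1)\Big]+\frac{\pi\kappa^2}6\Big[1-\frac\kappa6-\frac\kappa9(2L_\kappa+1)\Big]+O(\kappa^4L_\kappa^3).\tag{5.5}$$

Setting this to zero proves (1.8).

The two counts also account for the shift of the AdS$_2$ levels found numerically in [1]. A circle $|X|=j+\frac12$ that encloses $\mathcal D_0$ contains $j+1$ modes. By Hurwitz's theorem, as $T\to0$ the modes that stay away from the cut are precisely the physical poles above. The tower inside the circle therefore has $j$ modes for $|m|>m_c$, and $j-1$ modes for $|m|<m_c$.

## 6. The hydrodynamic and extended hydrodynamic approximations

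In this section, we prove (1.9) and draw its consequences. The hydrodynamic spectral functions of [1] are

$$\mathrm{Im}\,\Pi^\perp_{\rm hydro}=-\Sigma\omega,\qquad\mathrm{Im}\,\Pi^\parallel_{\rm hydro}=-\Sigma\omega\,\frac{s^2-k^2}{s^2+\kappa^2}.\tag{6.1}$$

The extended hydrodynamic approximation multiplies them by $(|\omega|/\mu)^{2\delta_0}$.

For real parameters $X$ is imaginary, so (3.15) applies. In addition $\hat d\le\sqrt2\,|d|$, so the error in (3.15) is a relative one.

Since $q$ is real and $\mathrm{Im}\,\psi$ is bounded on the line $\mathrm{Re}\,\zeta=1$, we have $|\Gamma(1-i\omega/\tau)\chi(0)|=1+O(\epsilon)$. Integrating (3.12) from $0$ to $\delta_0$ then gives

$$|\Gamma(1-i\omega/\tau)\,\mathcal J|=\lambda^{-\delta_0}\,|d|\,\big[1+O(\eta)\big].\tag{6.2}$$

Substitution into (2.12) proves (1.9) for $T>0$. The constant is independent of $T$, so the bound also holds at $T=0$.

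Now consider any limit with $\epsilon\to0$. By (1.3), $\delta_0$ is comparable to $k^2-\mu_3^2/3$. Restoring $r_H$, we obtain two sharp conditions.

- The relative error of the hydrodynamic approximation tends to zero if and only if
$$r_H^2\Big(k^2-\frac{\mu_3^2}3\Big)\log\big[r_H(|\omega|+2\pi T)\big]\to0 .\tag{6.3}$$

- The relative error of the extended hydrodynamic approximation tends to zero if and only if
$$r_H^2\Big(k^2-\frac{\mu_3^2}3\Big)\log\Big(1+\frac{2\pi T}{|\omega|}\Big)\to0 .\tag{6.4}$$

The approximation proposed in [1] is thus correct in both channels for $|\omega|\gtrsim T$, with relative error $O(\eta)$. It fails as $\omega\to0$ at fixed $T$, unless $\delta_0=0$. Formula (1.9) holds without either restriction.

For example, at $k=0$ it gives the DC conductivity $\Sigma\,(2\pi Tr_H)^{2\delta_0}[1+O(\eta)]$, with $2\delta_0\simeq-r_H^2\mu_3^2/18$. This grows without bound as $T\to0$ for any small non-zero $\mu_3$.

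## Appendix A. The normal form

For a matrix power series $F=\sum_jF_ju^j$, use the submultiplicative norm $\|F\|=\sum_j\|F_j\|\,4^{-j}$. Take $|\xi|\le1/8$.

Division by $p$ gives $F=p\,\mathcal QF+\mathcal RF$, where $\mathcal RF$ is linear in $u$. Explicitly, $\mathcal R1=1$, $\mathcal Q1=0$, and for $j\geq1$,

$$\mathcal Ru^j=(-\xi)^{j-1}u,\qquad\mathcal Qu^j=\sum_{i=0}^{j-2}(-\xi)^iu^{j-2-i}.\tag{A.1}$$

Define $\mathcal IF=\int_0^u\mathcal QF$. Then $\|\mathcal R\|\le1$ and $\|\mathcal I\|\le8$, and both operators are holomorphic in $\xi$.

We may assume $\|B\|\le b\equiv1/48$ for small $\epsilon$. In the longitudinal channel, this holds because $B=O(\epsilon)$. In the transverse channel, we measure $Y$ by the norm of $(A,8P)$. The upper entry of $B$ then has norm $1/96+O(\epsilon)$, and the lower entry is $O(\epsilon)$.

Consider the equation

$$F=B+B\,(\mathcal IF)-(\mathcal IF)(\mathcal RF).\tag{A.2}$$

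On the ball $\|F\|\le2b$, its right-hand side has norm at most $b+48b^2=2b$, and Lipschitz constant at most $40b<1$. Iteration from $F=0$ therefore converges uniformly to a solution, which is holomorphic in the parameters. Set

$$U=1+\mathcal IF,\qquad N=N_0+N_1u=\mathcal RF .\tag{A.3}$$

Then $p\,\partial_uU=F-N=BU-UN$, which gives (3.2). Since $\|U-1\|\le1/3$, the matrix $U$ is invertible. We also have $\|N_1\|\le1/6$.

At the two zeros of $p$, the matrix $N$ is conjugate to $B$. Hence $N$ is traceless for $\xi\ne0$, and by continuity for $\xi=0$. In the longitudinal channel every iterate satisfies $cF=0$, so $cN=0$ and $cU=c$.

Finally, substituting $\Phi=\sum_{j\ge0}\Phi_ju^{-j}$ with $\Phi_0=1$ into (3.2) gives

$$j\,\Phi_j+[N_1,\Phi_j]=-(N_0-\xi N_1)\sum_{i=0}^{j-1}(-\xi)^{j-1-i}\,\Phi_i .\tag{A.4}$$

The operator on the left has an inverse of norm at most $(j-\frac13)^{-1}$. This is the non-resonant Frobenius expansion at infinity. It converges for $|u|>|\xi|$, locally uniformly in the parameters, and satisfies $c\,\Phi=c$.

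## Appendix B. The coefficients at second order

In the longitudinal channel, each iteration of (A.2) adds one order in $(\omega,m,\kappa)$. We need the first order at non-zero $\xi$ and the second order at $\xi=0$.

**First order.** From (2.4), $nK_\parallel=(\kappa,s,\kappa y)$. So $nB$ is linear in $u$, and at first order $nU=n$ and $nN=nB$. Using $nK_\parallel v=-i\omega d+\kappa hy$, we find

$$a_1=(1+2\xi)\Big[\frac{\kappa h}6-\frac{2+\xi}{1+\xi}\,wd\Big].\tag{B.1}$$

At this order $\Phi(1)=1+(N_1-N_0/\xi)\log(1+\xi)$, and $N_0v=-i\xi\theta_0v$. Therefore

$$a_0=d+(a_1+i\theta_0d)\log(1+\xi).\tag{B.2}$$

Expanding (B.1) and (B.2) gives $\alpha$ and the $\xi$-dependent terms of (4.2).

**Second order.** At $\xi=0$,

$$B=B_0+B_1u+\frac{u^2}{1-u}A_b,\qquad A_b=\frac12\begin{pmatrix}-\kappa\\-s\\ \kappa\end{pmatrix}n,$$

$$B_0=\frac1{18}\begin{pmatrix}0&\omega&0\\-\omega&0&0\\ \kappa&m&0\end{pmatrix},\qquad 
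B_1=\frac16\begin{pmatrix}-\kappa&\frac23\omega&0\\-\frac53\omega-m&0&-\omega\\ \frac53\kappa&\frac23m&\kappa\end{pmatrix}.\tag{B.3}$$

Equation (4.4) is $\frac12\mathrm{tr}\,B_1^2$.

Let $\ell=-\log(1-u)$. The first iterate gives $U=1+\ell A_b$. The second-order part of $F$ is then $\ell\,[B_0+B_1u,A_b]$, so that $N_1=B_1+[B_0,A_b]+\dots$. We use

$$\int_0^1\frac{\ell-u}{u^2}\,du=1,\qquad\int_0^1\frac\ell u\,du=\frac{\pi^2}6,$$

and take $\Phi(1)=1-B_0+[B_1,B_0]+\frac12B_0^2+\dots$ from (A.4). Since $nA_b=0$, this gives

$$nM=n\Big(1-B_0+\frac12B_0^2+[B_1,B_0]+B_0A_b+\frac{\pi^2}6B_1A_b\Big)+O(\epsilon^3).\tag{B.4}$$

With $q=m/6+7\omega/36$, direct multiplication gives

$$nv=d,\qquad B_0v=-wv,\qquad nB_1v=\alpha,\qquad nB_0B_1v=w\alpha-\frac{\omega q}9\,d,$$

$$nB_0A_bv=-\frac{\kappa^2+s^2}{36}\,d,\qquad nB_1A_bv=\frac{\kappa^2-2s^2}{36}\,d .\tag{B.5}$$

Substituting into (3.7) yields (4.2) and (4.3).

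**The transverse channel.** The $\kappa$-independent terms of (4.6) and (4.7) follow from (3.9). For the terms linear in $\kappa$, set $\omega=m=\xi=0$. Then $a_1=\delta_0a_0$, and by section 3.3, $a_0$ is the boundary value of the solution $A=u^{\delta_0}[1+O(u)]$.

To first order, $P=-\kappa\log x$ and $\partial_uA=(1+2u)P/(18u^2)$. Hence

$$c_0=\frac1{18}\int_0^1\frac{du}{u^2}\left[(1+2u)\log\frac{1+2u}{1-u}-3u\right].\tag{B.6}$$

This evaluates to (4.8), by the two integrals above together with

$$\int_0^1\frac{\log(1+2u)-2u}{u^2}\,du=2-3\log3,\qquad\int_0^1\frac{\log(1+2u)}u\,du=-\mathrm{Li}_2(-2).$$

## References

[1] T. Apostolidis, M. Järvinen, E. Kiritsis, F. Nitti, A. Olzi and E. Préau, *Flavour current correlators and the non-Abelian hydrodynamic approximation: the charged sector*, arXiv:2607.20991.

[2] M. Järvinen, E. Kiritsis, F. Nitti, A. Olzi and E. Préau, *NLO corrections to charged-current correlators near extremality: non-Abelian hydrodynamics meets AdS$_2$*, arXiv:2611.08628.

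[3] T. Faulkner, H. Liu, J. McGreevy and D. Vegh, *Emergent quantum criticality, Fermi surfaces, and AdS$_2$*, arXiv:0907.2694.

[4] R. A. Davison and A. Parnachev, *Hydrodynamics of cold holographic matter*, arXiv:1303.6334.

[5] M. Järvinen, E. Kiritsis, F. Nitti and E. Préau, *Holographic neutrino transport in dense strongly-coupled matter*, arXiv:2306.00192.

[6] M. Dodelson, C. Iossa, R. Karlsson and A. Zhiboedov, *A thermal product formula*, arXiv:2304.12339.

[7] E. Préau, *Near-extremal hydrodynamics and the holographic product formula*, arXiv:2512.19330.

[8] E. Préau, *Holographic zeros and poles from apparent singularities*, arXiv:2609.03023.

[9] B. Goutéraux, D. M. Ramirez, M. Sanchez-Garitaonandia and C. Supiot, *Near-extremal holographic charge correlators*, arXiv:2506.11974.

[10] S. Mano, H. Suzuki and E. Takasugi, *Analytic solutions of the Teukolsky equation and their low frequency expansions*, Prog. Theor. Phys. 95 (1996) 1079.

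[11] G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, *Irregular Liouville correlators and connection formulae for Heun functions*, arXiv:2201.04491.

[12] P. Arnaudo and B. Withers, *Exact low-temperature Green's functions in AdS/CFT: from Heun to confluent Heun*, arXiv:2412.01923.

[13] M. Klimeš, *Analytic classification of families of linear differential systems unfolding a resonant irregular singularity*, arXiv:1301.5228.

[14] J. Hurtubise and C. Rousseau, *Moduli space for generic unfolded differential linear systems*, arXiv:1508.06616.
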